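\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem*{Conv}{Conventions}

\theoremstyle{plain}
\newtheorem{The}[Def]{Theorem}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\lcs}{\mathfrak{lcs}}
\DeclareMathOperator{\rank}{rank}

\title[Ordinary Morse theory in $\lcs$ geometry]{Ordinary Morse theory in locally conformally symplectic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two rigidity theorems in locally conformally symplectic ($\lcs$) geometry that Currier obtained with derived sheaves. The Chantraine--Murphy theorem follows from the ordinary Morse inequality on finite cyclic covers. The $\lcs$ non-squeezing theorem becomes a contact statement after a change of coordinates, and we prove that statement by following the only Reeb chord of an explicit Legendrian sphere. Besides textbook Morse theory, the proofs need one composition formula for generating functions, which is proved here too.
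\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A locally conformally symplectic ($\lcs$) manifold is glued from open subsets of $\R^{2n}$ by maps that multiply the standard symplectic form by positive constants. The notion goes back to Lee \cite{Lee} and Vaisman \cite{Vaisman}. Holomorphic curves in such a manifold satisfy no a priori energy bound (see \cite{CM}), so rigidity has mostly been approached by other means.

Chantraine and Murphy \cite{CM} bounded the number of Lagrangian intersections in twisted cotangent bundles by combining generating functions with Morse--Novikov theory. Currier \cite{CurrierMN} reproved and refined their bound, using Morse theory on an exhaustion of an infinite cover by domains with corners. Bertelson, Chakravarthy and Sandon \cite{BCS} constructed spectral selectors and a capacity, from which they derived a non-squeezing theorem. Currier \cite{Currier} then quantized $\lcs$ Hamiltonian isotopies by derived sheaves, with two applications. Our purpose is to prove both applications by elementary means. The first is the Chantraine--Murphy theorem, which is stated in \cite{Currier} for $\K=\R$.

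\begin{The}[{\cite{CM}, \cite[Theorem 1.1]{Currier}}]\label{thmCM}
Let $\beta$ be a closed $1$-form on a closed manifold $M$, let $\lambda$ be the Liouville form of $T^*M$, and let $\K$ be a field. If $\phi$ is a Hamiltonian diffeomorphism of $(T^*M,\lambda,\beta)$ and $\phi(M)$ is transverse to the zero section $M$, then
\[\#\big(\phi(M)\cap M\big)\geq\sum_i\rank HN_i(M,\beta;\K),\]
where $HN$ is Morse--Novikov homology.
\end{The}

The second is a non-squeezing theorem. Here $\Sph^1=\R/\Z$, the set $\overline B{}^{2n}_R\subset\R^{2n}_{x,y}$ is the closed ball of radius $R$, and $D_R$ is the open disc of radius $R$ in the $(x_1,y_1)$-plane.

\begin{The}[{\cite[Theorem 1.2]{Currier}}]\label{thmNS}
Suppose that $\pi R_1^2\geq k\geq\pi R_2^2$ for an integer $k$. Then no Hamiltonian isotopy $\phi_t$ of $(\R^{2n}\times\Sph^1_z\times\Sph^1_\zeta,\;y\,dx+dz,\;d\zeta)$ satisfies
\[\phi_1\big(\overline B{}^{2n}_{R_1}\times\Sph^1_z\times\Sph^1_\zeta\big)\subset D_{R_2}\times\R^{2n-2}\times\Sph^1_z\times\Sph^1_\zeta.\]
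\end{The}

For Theorem \ref{thmCM} we begin as in \cite{CM}: the $\nu$ intersection points are the zeros of $dF-F\beta$, for a generating function $F$. It is the count that we simplify. We take $\beta$ rational, pass to an $m$-fold cyclic cover, and make $\beta$ exact there by changing it in a single thin collar. This creates a number $\nu'$ of zeros that does not depend on $m$, and the Morse inequality gives $m\nu+\nu'\geq m\sum_i\rank HN_i$. No Novikov complex is needed, and there are no boundaries or corners. Counting these zeros asymptotically in a cover is the idea of \cite{CurrierMN}. The link between Novikov homology and Morse functions on finite cyclic covers is older; see Pajitnov \cite{Pajitnov}.

For Theorem \ref{thmNS} we use that the contactization of the manifold in question is covered by the standard $J^1\R^{n+1}$, an instance of an example in \cite[\S2.6]{CM}. The theorem thereby reduces to the isotopy case of the contact non-squeezing theorem of Eliashberg, Kim and Polterovich \cite{EKP}. We do not quote that theorem. We prove it by comparing two sublevel sets of the difference function of one Legendrian sphere. Unlike the generating function proofs in \cite{Sandon,BCS}, this requires no uniqueness theorem, no spectral selectors and no capacity.

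Several ingredients of that argument are borrowed. Difference functions and the homology of their sublevel sets come from Traynor \cite{Traynor} and Fuchs--Rutherford \cite{FR}. The special role of integer critical values is due to Sandon \cite{Sandon}. The map we study is a finite-dimensional counterpart of Tamarkin's morphism \cite{Tamarkin}, as used by Guillermou \cite{Guillermou} to prove Gromov's theorem, and doubling the dimension to reach the sharp constant also follows \cite{Guillermou}. For related inequalities between Reeb chords and displacement energy, see \cite{DRS}.

\begin{Conv}\leavevmode
\begin{enumerate}
\item Isotopies are defined for $t\in[0,1]$ and start at the identity. They need not have compact support. Homology has coefficients in $\K$.
\item $M$ is a closed connected manifold or a Euclidean space.
\item $J^1M=T^*M\times\R$ has coordinates $(q,p,s)$ and contact form $\alpha=ds-p\,dq$. We write $T_c(q,p,s)=(q,p,s+c)$.
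\item A \emph{chord} of length $c>0$ of a Legendrian $\Lambda$ is a pair of points $x,T_cx\in\Lambda$. It is \emph{transverse} if the two tangent planes project to transverse planes in $T^*M$.
\end{enumerate}
\end{Conv}

Section \ref{secPrelim} collects the preliminaries, and Section \ref{secLift} recalls the passage from $\lcs$ to contact geometry. Theorem \ref{thmCM} is proved in Section \ref{secCM}. Independently of this, Sections \ref{secContact} and \ref{secLcs} prove Theorem \ref{thmNS}. The composition formula is in the Annex. The quantization theorem that serves as the tool in \cite{Currier} is neither used nor reproved.

\section{Generating functions and Betti numbers}\label{secPrelim}

\subsection{Generating functions}

\begin{Def}
A \emph{generating function} is a smooth $F:M\times\R^N\to\R$ whose fibre derivative $\partial_\xi F:M\times\R^N\to\R^N$ is proper and has $0$ as a regular value. The map $(q,\xi)\mapsto(q,\partial_qF,F)$ is then a Legendrian immersion of the closed manifold $\Sigma_F=\{\partial_\xi F=0\}$ into $J^1M$. If it is an embedding with image $\Lambda$, we say that $F$ \emph{generates} $\Lambda$.
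\end{Def}

We use the theorem of Chaperon \cite{Chaperon} and Chekanov \cite{Chekanov} in the following form, which is proved in the Annex.

\begin{Pro}\label{persistence}
Let $F$ generate $\Lambda$, and let $\psi_t$ be a contact isotopy of $J^1M$. Then the Legendrians $\psi_t(\Lambda)$ are generated by a smooth family $F_t:M\times\R^{N'}\to\R$ such that $\partial_tF_t$ is bounded and $(t,q,\xi)\mapsto\partial_\xi F_t$ is proper. If $F$ is the zero function on a closed $M$, then $F_0$ can be taken to be a nondegenerate quadratic form in $\xi$.
\end{Pro}

\subsection{Morse theory}

Call a function $f$ on $E=M\times\R^N$ \emph{tame} if $|df|$ is proper. Put $f^a=\{f\leq a\}$ and $f^\infty=E$. The critical set of a tame function is compact, and $\nabla f/|\nabla f|^2$ is bounded outside any neighbourhood of it. So the basic theorem of Morse theory \cite[\S3]{Milnor} holds with its usual proof:
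\begin{itemize}
\item[(M)] Let $f$ be tame and let $a<b\leq\infty$ not be critical values. If the critical points in $\{a<f<b\}$ are nondegenerate, then $f^b$ is obtained from $f^a$, up to homotopy, by attaching one cell for each of them.
\end{itemize}

\begin{Lem}\label{morse}
Let $M$ be closed and $g\in C^\infty(M)$. Let $F:E\to\R$ have proper fibre derivative, and suppose that $F-A$ is bounded for a nondegenerate quadratic form $A(\xi)$. If $f=e^{-g}F$ is a Morse function, it has at least $\dim H_*(M)$ critical points.
\end{Lem}

\begin{proof}
Both $f$ and $A$ are tame on $E$, and every sublevel set of one contains a sublevel set of the other. By (M), the groups $H_*(E,f^a)$ and $H_*(E,A^a)$ stabilize as $a\to-\infty$, so they are isomorphic for $a\ll0$. The second is $H_*(M)$ shifted by the index of $A$. Now apply (M) to $f$ with $b=\infty$.
\end{proof}

\subsection{Betti numbers of cyclic covers}

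Let $\beta$ be a closed $1$-form on a closed $M$, and put $\mathcal H=H_1(M;\Z)/\ker[\beta]$, a free abelian group. The cellular complex $C_*$ of the corresponding cover is a finite free complex over the Laurent polynomial ring $\K[\mathcal H]$. Morse--Novikov homology is the homology of $C_*$ after extension of scalars to the Novikov field, which contains $\K[\mathcal H]$. Thus $\rank HN_i(M,\beta;\K)$ is the $i$-th Betti number of $C_*$ over the fraction field of $\K[\mathcal H]$; see \cite[Proposition 1.30]{Farber}.

\begin{Lem}\label{covers}
Let $\theta:M\to\R/\Z$ be a smooth map such that $[d\theta]$ vanishes on $\ker[\beta]$. If the integer $m\geq1$ is nonzero in $\K$, the $m$-fold cover
\[M_m=\{(q,\sigma)\in M\times\R/m\Z\;:\;\theta(q)=\sigma \bmod 1\}\]
satisfies $\dim H_i(M_m)\geq m\rank HN_i(M,\beta;\K)$.
\end{Lem}

\begin{proof}
We may take $\K$ algebraically closed. The cellular complex of $M_m$ is $C_*\otimes_{\K[\mathcal H]}\K[\Z/m]$. It splits into $m$ complexes, each obtained by evaluating the boundary matrices of $C_*$ at a character $\mathcal H\to\K^\times$. Evaluation cannot increase the rank of a matrix, so it cannot decrease a Betti number.
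\end{proof}

\section{Lifting \texorpdfstring{$\lcs$}{lcs} isotopies to contact isotopies}\label{secLift}

For a closed $1$-form $\beta$, write $d_\beta=d-\beta\wedge\cdot\,$, so that $d_\beta^2=0$. An \emph{exact $\lcs$ manifold} is a triple $(X,\lambda,\beta)$ with $d_\beta\lambda$ nondegenerate. A \emph{Hamiltonian isotopy} is the flow of vector fields $Z_t$ satisfying $\iota_{Z_t}d_\beta\lambda=-d_\beta h_t$ for some functions $h_t$. Its time-one map is a \emph{Hamiltonian diffeomorphism}.

\begin{Lem}[see \cite{CM}]\label{lift}
A Hamiltonian isotopy $\phi_t$ of $(X,\lambda,\beta)$ is covered by an isotopy $\psi_t$ of $X\times\R_u$ that preserves the form $\alpha=du-u\beta-\lambda$ up to positive factors, namely the flow of
\[Y_t=Z_t+\big(u\beta(Z_t)+\lambda(Z_t)-h_t\big)\partial_u.\]
\end{Lem}

\begin{proof}
The equation for $u$ is affine, so the flow exists on $[0,1]$. Since $\alpha(Y_t)=-h_t$ and $d_\beta\alpha=-d_\beta\lambda$, Cartan's formula gives
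\[\mathcal L_{Y_t}\alpha=\iota_{Y_t}d_\beta\alpha+d_\beta\big(\alpha(Y_t)\big)+\beta(Z_t)\alpha=\beta(Z_t)\alpha.\qedhere\]
\end{proof}

\section{The Chantraine--Murphy theorem through finite covers}\label{secCM}

\begin{proof}[Proof of Theorem \ref{thmCM}]
Both sides add over components, so we take $M$ connected. Put $\nu=\#(\phi(M)\cap M)$.

\smallskip
\emph{Step 1: a generating function.} The map $(q,p,u)\mapsto(q,p+u\beta,u)$ identifies the manifold $(T^*M\times\R,\alpha)$ of Lemma \ref{lift} with $J^1M$, and it fixes the zero section. By Proposition \ref{persistence}, the image of the zero section under $\psi_1$ has a generating function $F$ that differs from a nondegenerate quadratic form by a bounded function. Hence $(q,\xi)\mapsto(q,\partial_qF-F\beta)$ is a diffeomorphism from $\Sigma_F$ to $\phi(M)$. It follows that the form
\[dF-F\beta=(\partial_qF-F\beta,\;\partial_\xi F)\]
has exactly $\nu$ zeros, and they are nondegenerate by transversality. As zeros can only lie in the compact set $\Sigma_F$, this remains true if we make a $C^1$-small change to $\beta$ or add a small constant to $F$.

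Up to an exact form, $\beta$ is a real linear combination of closed forms with integer periods that vanish on $\ker[\beta]$. Replacing the coefficients by nearby rationals gives a form $c\,d\theta$, with $c>0$ and $\theta$ as in Lemma \ref{covers}, such that $dF-cF\,d\theta$ has $\nu$ zeros, all nondegenerate.

\smallskip
\emph{Step 2: a collar.} After rotating the circle, $0$ is a regular value of $\theta$ and none of the zeros lies over $\theta^{-1}(0)$. By Sard's theorem, after adding a small constant to $F$, the restriction of $F$ to $\theta^{-1}(0)\times\R^N$ has $0$ as a regular value. We claim that, for $\delta>0$ small and $T$ large,
\begin{equation}\label{wall}
dF-\tau F\,d\theta\ \text{ has no zero over }\{|\theta|\leq\delta\}\ \text{ if }\tau=c\text{ or }\tau\leq-T.
\end{equation}
This is clear for $\tau=c$. If the other case failed, there would be zeros $x_j\in\Sigma_F$, with parameters $\tau_j\to-\infty$, converging to a point $x$ over $\theta^{-1}(0)$. Since $dF$ is bounded on $\Sigma_F$ and $d\theta_x\neq0$, we would have $F(x)=0$ and $dF_x\in\R\,d\theta_x$. This contradicts the choice of the constant.

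Fix a smooth $\tau_0:[-\delta,\delta]\to\R$ equal to $c$ near $\pm\delta$ and to $-T$ on $I=[-\delta/2,\delta/2]$. By \eqref{wall}, the zeros of $dF-\tau_0(\theta)F\,d\theta$ over $\{|\theta|\leq\delta\}$ form a compact subset of the open region $\{\delta/2<|\theta|<\delta\}$. A generic small perturbation of $F$, compactly supported in this region, makes them nondegenerate. Let $\nu'$ be their number. The perturbation does not change the zeros of $dF-cF\,d\theta$, and \eqref{wall} still holds over $\theta^{-1}(I)$.

\smallskip
\emph{Step 3: the count.} Fix a smooth $\rho\geq0$ with support in $I$ and integral $1$. Define $\tau_m:\R/m\Z\to\R$ to be $\tau_0-a_m\rho$ on $[-\delta,\delta]$ and $c$ elsewhere, where
\[a_m=c(m-2\delta)+\textstyle\int\tau_0.\]
Then $\int\tau_m=0$, so $\tau_m(\sigma)\,d\sigma=dg$ for a function $g$ on $M_m$. Take $m$ so large that $a_m\geq0$, and hence $\tau_m\leq-T$ on $I$.

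Pull $F$ back to $M_m\times\R^N$. The critical points of $e^{-g}F$ are the zeros of $dF-\tau_m(\sigma)F\,d\sigma$. There are none with $\sigma\in I$, there are $\nu'$ with $\sigma\in[-\delta,\delta]\setminus I$, and there are $m\nu$ others. All are nondegenerate. For $m$ nonzero in $\K$, Lemmas \ref{morse} and \ref{covers} give
\[m\nu+\nu'\;\geq\;\dim H_*(M_m)\;\geq\;m\sum_i\rank HN_i(M,\beta;\K).\]
Divide by $m$ and let $m\to\infty$.
\end{proof}

\section{Non-squeezing in contact geometry}\label{secContact}

In this section we prove the following form of \cite[Theorem 1.2]{EKP}.

\begin{The}\label{thmContact}
Let $0<k<\pi R^2$, and let $\psi_t$ be a contact isotopy of $J^1\R^n=\R^{2n}\times\R$ that commutes with $T_k$. Then $\psi_1(\overline B{}^{2n}_R\times\R)$ is not contained in $\{\pi(q_1^2+p_1^2)<k\}$.
\end{The}

\subsection{A sphere with one long chord}

We work in twice the dimension. Identify $T^*\R^{2n}$ with $\C^n\times\C^n$ by $q+ip=(w',w'')$, and consider the unitary map
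\[U(w',w'')=\tfrac1{\sqrt2}\,(w'+iw'',\;w'-iw'').\]

\begin{Lem}\label{sphere}
Let $0<k<\pi R^2$. For small $\varepsilon>0$, the function
\[F(q,\xi)=\tfrac12\,\xi|q|^2+\tfrac13\,\varepsilon\xi^3-R^2\arctan\xi,\qquad(q,\xi)\in\R^{2n}\times\R,\]
generates a Legendrian $W\subset J^1\R^{2n}$ with exactly one chord. This chord is transverse and has length greater than $k$. Moreover, $U$ maps the projection of $W$ into $\overline B{}^{2n}_R\times\C^n$.
\end{Lem}

\begin{proof}
The function $\partial_\xi F=\frac12|q|^2+\varepsilon\xi^2-R^2/(1+\xi^2)$ is proper. Its only critical point is the origin, where it is nonzero. So $F$ is a generating function.

We have $p=\xi q$. Two distinct points of $\Sigma_F$ therefore have the same $(q,p)$ only if they are $(0,\pm\xi_0)$, where $\xi_0>0$ solves $\varepsilon\xi_0^2(1+\xi_0^2)=R^2$. The tangent planes there project to the transverse planes $p=\pm\xi_0q$. The values of $F$ differ by
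\[2R^2\Big(\arctan\xi_0-\frac{\xi_0}{3(1+\xi_0^2)}\Big),\]
which tends to $\pi R^2$ as $\varepsilon\to0$, because $\xi_0\to\infty$.

Finally, write $q=(q',q'')$. On $W$ we have $(w',w'')=(1+i\xi)(q',q'')$, so
\[\tfrac12|w'+iw''|^2=\tfrac12(1+\xi^2)\,|q'+iq''|^2=\tfrac12(1+\xi^2)\,|q|^2\leq R^2,\]
where the inequality comes from $\partial_\xi F=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmContact}}

Suppose that the inclusion holds. Write $\psi_t^*\alpha=e^{g_t}\alpha$, and extend $\psi_t$ to a contact isotopy of $J^1\R^{2n}=J^1\R^n\times T^*\R^n$ by
\[\Psi_t(x,q'',p'')=\big(\psi_t(x),\,q'',\,e^{g_t(x)}p''\big).\]
Choose a path of unitary maps $U_t$ from the identity to $U$. Since $\alpha=d(s-\frac12p\cdot q)-\frac12(p\,dq-q\,dp)$, keeping $s-\frac12p\cdot q$ fixed lifts it to a contact isotopy $\widehat U_t$. Both $\Psi_t$ and $\widehat U_t$ commute with $T_k$. By Lemma \ref{sphere}, the Legendrians $\Lambda_t=\Psi_t\widehat U_t(W)$ have these properties:
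\begin{enumerate}
\item[(i)] $\Lambda_0$ has a single chord, which is transverse and longer than $k$;
\item[(ii)] no $\Lambda_t$ has a chord of length $k$, since $W\cap T_kW=\varnothing$;
\item[(iii)] $\Lambda_1\subset\{q_1^2+p_1^2\leq r^2\}$ for some $r$ with $\pi r^2<k$, by compactness.
\end{enumerate}
The $\Lambda_t$ form a compact family of embedded submanifolds, nowhere tangent to $\partial_s$. So we can fix $a\in(0,k-\pi r^2)$ smaller than the length of every chord of every $\Lambda_t$.

Let $F_t$ generate $\Lambda_t$ as in Proposition \ref{persistence}, and consider the difference functions
\[\Delta_t(q,\xi,\tilde\xi)=F_t(q,\xi)-F_t(q,\tilde\xi)\qquad\text{on }E=\R^{2n}\times\R^{N'}\times\R^{N'}.\]
On $[0,1]\times E$, the function $|d\Delta_t|$ is proper and $\partial_t\Delta_t$ is bounded. A critical point of $\Delta_t$ is a pair of points of $\Lambda_t$ with the same $(q,p)$. The kernel of its Hessian is identified with the intersection of the two projected tangent planes. Thus critical points of value $c>0$ are chords of length $c$, and transverse chords are nondegenerate. We examine the map induced by inclusion,
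\[\iota_t:H_*(E,\Delta_t^a)\longrightarrow H_*(E,\Delta_t^k).\]

\emph{The map $\iota_0$ is nonzero.} By (i), $\Delta_0$ has no critical value in $[a,k]$, and it has exactly one critical point above $k$, which is nondegenerate. By (M), $\iota_0$ is an isomorphism of one-dimensional spaces.

\smallskip
\emph{The rank of $\iota_t$ is constant.} The critical values of all the $\Delta_t$ form a compact set, which contains neither $a$ nor, by (ii), $k$. Take $\chi\in C_c^\infty(\R)$ supported off this set and equal to $1$ near $a$ and $k$. The time-dependent vector field
\[-\chi(\Delta_t)\,(\partial_t\Delta_t)\,\frac{\nabla\Delta_t}{|\nabla\Delta_t|^2}\]
is bounded, so its flow exists. Along a trajectory, $\Delta_t$ has derivative $(1-\chi(\Delta_t))\,\partial_t\Delta_t$, which vanishes near the levels $a$ and $k$. Hence the flow carries $(\Delta_0^k,\Delta_0^a)$ onto $(\Delta_t^k,\Delta_t^a)$.

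\smallskip
\emph{The map $\iota_1$ is zero.} Since $\int_{-r}^r2\sqrt{r^2-x^2}\,dx=\pi r^2<k-a$, there is a smooth $h:\R\to[0,k-a]$ with bounded derivative and with $h'(x)>2\sqrt{r^2-x^2}$ on $[-r,r]$. The function $f=\Delta_1-h(q_1)$ is tame. A critical point of $f$ would give two points of $\Lambda_1$ over the same $q$ whose coordinates $p_1$ differ by $h'(q_1)$, and (iii) forbids this. So $H_*(E,f^a)=0$ by (M). But $\Delta_1^a\subset f^a\subset\Delta_1^k$, so $\iota_1$ factors through this group.

\smallskip
These three statements contradict one another. \qed

\section{Non-squeezing in \texorpdfstring{$\lcs$}{lcs} geometry}\label{secLcs}

\begin{proof}[Proof of Theorem \ref{thmNS}]
Suppose that $\phi_t$ exists. Then $D_{R_2}$ is nonempty, so $k\geq1$. As the target is open and the source is compact, the inclusion still holds with $R_1$ replaced by some $R>R_1$. In particular $\pi R^2>k$.

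Lift $\phi_t$ to the cover $\R^{2n}\times\R_z\times\R_\zeta$, and apply Lemma \ref{lift}. The resulting isotopy $\psi_t$ commutes with $z\mapsto z-1$, because its vector field is invariant under this translation. Moreover,
\[\alpha=du-u\,d\zeta-y\,dx-dz=d(u-z)-y\,dx-u\,d\zeta.\]
So in the coordinates
\[q=(x,\zeta),\qquad p=(y,u),\qquad s=u-z,\]
$\psi_t$ is a contact isotopy of $J^1\R^{n+1}$ that commutes with $T_1$, and hence with $T_k$. Since $\psi_1$ covers $\phi_1$, it maps $\{|x|^2+|y|^2\leq R^2\}$ into $\{\pi(q_1^2+p_1^2)<k\}$. The first set contains $\overline B{}^{2n+2}_R\times\R$, so this contradicts Theorem \ref{thmContact}.
\end{proof}

\appendix
\section{Annex}

We prove Proposition \ref{persistence}. The construction is a variant of Chaperon's composition formula \cite{Chaperon}. Embed $M$ in some $\R^L$, and use the induced metric to identify $T^*_QM$ with $T_QM\subset\R^L$. If $M$ is Euclidean, take $\R^L=M$, so that $\exp_Qv=Q+v$.

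\medskip\noindent\textbf{Reduction to small isotopies.}
After cutting off its contact Hamiltonian away from the compact set $\bigcup_t\psi_t(\Lambda)$, we may assume that $\psi_t$ has compact support. It is the composition of the isotopies $\psi_{jt/l}\circ\psi_{(j-1)t/l}^{-1}$ for $j=1,\dots,l$, which are uniformly $C^1$-close to the identity when $l$ is large. We start from the constant family $F$ and apply these one at a time. So assume that $\psi_t$ is $C^1$-small, and that a family $F_t$ generates $\Lambda_t$ and satisfies the boundedness and properness conditions. We construct such a family $G_t$ for $\psi_t(\Lambda_t)$. The index $t$ is omitted from now on.

\medskip\noindent\textbf{A function describing $\psi$.}
Let $\mathcal W$ be the manifold of tuples $(Q,v,\eta,b)$ with $Q\in M$, $v,\eta\in T_QM$, $b\in\R$, and $|v|$ less than the injectivity radius. Such a tuple determines a point $(q,p,s)\in J^1M$ by
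\[q=\exp_Qv,\qquad(d_v\exp_Q)^*p=\eta,\qquad s=b+\eta\cdot v.\]
For fixed $Q$ we have $p\,dq=\eta\cdot dv$, and so $ds-p\,dq=db+v\cdot d\eta$.

Let $\Gamma\subset\mathcal W$ be the set where $\psi(q,p,s)$ has base point $Q$. On $\Gamma$, write $\psi(q,p,s)=(Q,P,S)$ and $\psi^*\alpha=e^g\alpha$. The map $(q,p,s)$ identifies $\Gamma$ with $J^1M$. Under this identification, $(Q,\eta,b)$ is a self-map of $J^1M$ that is $C^1$-close to the identity and equal to it outside a fixed compact set. It is therefore a diffeomorphism. Thus $\Gamma$ is a graph $\{v=V(Q,\eta,b)\}$, and we regard $P,S,g$ as functions of $(Q,\eta,b)$ too. The functions $V$, $g$ and $S-b$ have compact support.

The identity
\begin{equation}\label{contact}
dS-P\,dQ=e^g(ds-p\,dq)
\end{equation}
holds on vectors tangent to $\Gamma$. Both sides vanish in the $v$-directions, so it holds on all tangent vectors to $\mathcal W$ at points of $\Gamma$. Fixing $Q$, we find $\partial_bS=e^g$ and $\partial_\eta S=e^gV$.

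\medskip\noindent\textbf{The composition formula.}
Now let $v,\eta$ range over $\R^L$, and let $\bar v,\bar\eta$ be their orthogonal projections to $T_QM$. Define
\[G(Q;\xi,v,\eta)=S(Q,\bar\eta,b),\quad\text{where }q=\exp_Q\bar v\text{ and }b=F(q,\xi)-\eta\cdot v.\]
Its derivative in the fibre variables $(\xi,v,\eta)$ is
\begin{equation}\label{fibre}
e^g\,\big(\,\partial_\xi F,\;\;(d_{\bar v}\exp_Q)^*\partial_qF-\eta,\;\;V-v\,\big).
\end{equation}
If \eqref{fibre} is bounded, its first component bounds $(q,\xi)$, its third bounds $v$ and hence $Q$, and its second then bounds $\eta$. These bounds are uniform in $t$, which gives properness. Also, $\partial_tG=\partial_tS+e^g\partial_tF$ is bounded.

The last two components of \eqref{fibre} vanish exactly when $v=\bar v$, $\eta=\bar\eta$, and $(Q,v,\eta,b)$ is the point of $\Gamma$ with $(q,p,s)=(q,\partial_qF,F)$. So $(Q;\xi,v,\eta)\mapsto(q,\xi)$ is a bijection from $\Sigma_G$ to $\Sigma_F$. Likewise, at a point of $\Sigma_G$, a vector in the kernel of the differential of \eqref{fibre} leaves $v-\bar v$ and $\eta-\bar\eta$ zero to first order and moves $(Q,\bar v,\bar\eta,b)$ tangentially to $\Gamma$. It is thus determined by its image $(\delta q,\delta\xi)$, which is tangent to $\Sigma_F$. The kernel therefore has dimension at most $\dim M$. Hence $0$ is a regular value of \eqref{fibre}, and the bijection is a diffeomorphism.

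At a point of $\Sigma_G$, the product $(\eta-\bar\eta)\cdot(v-\bar v)$ vanishes to second order, so $s=b+\bar\eta\cdot\bar v$ satisfies $ds=dF=p\,dq$. By \eqref{contact}, $dG=P\,dQ$ there. Consequently
\[(Q,\partial_QG,G)=(Q,P,S)=\psi(q,\partial_qF,F),\]
and $G$ generates $\psi(\Lambda)$.

Finally, at $t=0$ we have $S=b$. So if $F_0$ is a nondegenerate quadratic form $A(\xi)$, possibly in no variables, then $G_0=A(\xi)-\eta\cdot v$ is one as well. \qed

\end{document}
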